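\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Endpoint $L^1$ estimates by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the Riesz potential $I_\alpha$ maps
the $L^1$ fields annihilated by a first order cocanceling operator into the
Besov-Lorentz space $\dot B^{0,1}_{d/(d-\alpha),1}$. One integration by parts
yields an inequality between two scales of the Poisson extension, and this
inequality telescopes. With a brief compactness argument in place of the
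integration by parts, the same proof gives Stolyarov's theorem on translation
and dilation invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood--Sobolev inequality is false on $L^1$, but J. Bourgain
and H. Brezis \cite{BB04,BB07} discovered that a differential constraint can
restore it, and J. Van Schaftingen \cite{VS13} identified the constraints which
do so as the cocanceling ones. This paper concerns the endpoint form of these
results,
\begin{align}\label{goal}
\|I_\alpha F\|_{\dot B^{0,1}_{d/(d-\alpha),1}(\R^d;\R^k)}
\leq C\|F\|_{L^1(\R^d;\R^k)}.
\end{align}
Here $\alpha\in(0,d)$, the Riesz potential $I_\alpha$ is the operator with
symbol $(2\pi|\xi|)^{-\alpha}$, and the Besov-Lorentz norm is defined in
\eqref{besov} below. Our aim is to prove \eqref{goal} by elementary means.

Two routes to \eqref{goal} are known. The first is due to D. Stolyarov
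\cite{St22}, who proved it on every closed, translation and dilation invariant
space of distributions without Dirac masses. Following a martingale model of
R. Ayoush, Stolyarov, and M. Wojciechowski \cite{ASW}, he classifies localized
pieces of the heat extension of $F$ as convex or flat. The flat pieces are
controlled by an improved monotonicity formula, a compactness argument, and a
summation over trees. The recent paper \cite{St26} shortens several steps and
keeps this structure.

The second route, which treats first order constraints, is that of
F. Hernandez, B. Rai\c{t}\u{a}, and D. Spector \cite{HRS}. They estimate the
heat extension of a single closed curve with linear ball growth, using the
isoperimetric inequality for currents. The reduction to such curves is the
atomic decomposition of Hernandez and Spector \cite{HS}, which rests on
S. Smirnov's theorem \cite{Smirnov}, an approximation by loops \cite{GHS20}, and
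a surgery on each loop. The decomposition was simplified in \cite{CGHS}, and it
remains the central ingredient of the streamlined argument given for compact
manifolds in \cite{GHS26}.

We do not decompose $F$. Let $P_t$ be the Poisson kernel, let $\cQ_n$ be the
family of half-open dyadic cubes of side $2^{-n}$, and for a fixed
$p\in(1,\infty)$ put
\begin{align*}
F_n:=P_{2^{-n}}\ast F,\qquad
[f]_n:=\Bigg(\sum_{Q\in\cQ_n}\Big(\int_Q|f|\Big)^p\Bigg)^{1/p}.
\end{align*}
Thus $[\,\cdot\,]_n$ is a Wiener amalgam norm, and $[f]_n\leq\|f\|_{L^1}$. When
$p<d/(d-\alpha)$, Young's inequality bounds the $n$th term of the Besov-Lorentz
norm of $I_\alpha F$ by a multiple of $[F_n]_n$. It is therefore enough to show
that
\begin{align}\label{sum}
\sum_{n\in\Z}[F_n]_n\leq C\|F\|_{L^1}.
\end{align}
For divergence free $F$ we will find an integer $j=j(d,p)\geq1$ such that
\begin{align}\label{twoscale}
2[F_{n+j}]_{n+j}\leq [F_n]_n+2^j\big(\|F_{n+j}\|_{L^1}-\|F_n\|_{L^1}\big)
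\qquad\text{for all }n\in\Z.
\end{align}
On summation in $n$, the first term on the right is absorbed by the left and
the second telescopes, which gives \eqref{sum}.

The reason for \eqref{twoscale} is geometric. If averaging a field over a
region loses little mass, then the field nearly points in one direction there.
A divergence free field of this kind carries its flux across the whole region,
so a thin slab transverse to that direction holds only a small fraction of the
mass. The same is then true of every small cube, and this makes the $\ell^p$
norm of the masses drop. Together with some linear algebra, these observations
prove the following theorem, which is \cite[Theorem 1.1]{HRS}.

\begin{theorem}\label{main}
Let $\alpha\in(0,d)$, and let $L(D)=\sum_{i=1}^dL_i\partial_i$ with linear maps
$L_i\colon\R^k\to\R^l$. There is a constant $C$ such that \eqref{goal} holds
for all $F\in L^1(\R^d;\R^k)$ with $L(D)F=0$ if and only if $L(D)$ is
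cocanceling (Definition \ref{cocanceling}).
\end{theorem}

Several ideas in the proof are borrowed. The telescoping of increments of the
$L^1$ norm, and the principle that a small increment forces a nearly constant
direction, come from \cite{ASW,St22}. The integration by parts is an averaged
form of Van Schaftingen's estimate for the flux through a hyperplane
\cite{VS04}, and the reduction of $L(D)$ to the divergence is also his
\cite{VS13}. The multiplier which relates Littlewood--Paley pieces to a
semigroup is used as in \cite{St22,HRS}, and the recovery of the Lorentz norm
from a smaller Lebesgue exponent appears in \cite{St26}. What we believe to be
new is the inequality \eqref{twoscale}. It takes the place of the monotonicity
formula, compactness, and combinatorics in the first route, and of all the
geometric measure theory in the second.

Section \ref{proof} contains the complete proof of Theorem \ref{main} and uses
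no result from the papers cited above. For the consequences of the theorem for
Hodge systems we refer to \cite{HRS}. Section \ref{general}, which is not
needed for Theorem \ref{main}, shows that a change in one lemma yields
Stolyarov's more general theorem.

\section{Two-Scale and Besov-Lorentz Estimates}\label{proof}

The Poisson kernel $P_t(x)=\gamma_d\,t\,(t^2+|x|^2)^{-(d+1)/2}$ has Fourier
transform $\exp(-2\pi t|\xi|)$, so that $\int P_t=1$ and
$P_s\ast P_t=P_{s+t}$. Directly from the formula,
\begin{align}\label{kernel}
|\nabla P_s|\leq(d+1)P_s,\qquad
P_s(x)\geq\tfrac12\gamma_d(1+|x|)^{-d-1}
\qquad\text{for }s\in[\tfrac12,1].
\end{align}
In particular, for such $s$ we have $P_s(x-y)\geq c_0=c_0(d)>0$ whenever $x$
and $y$ lie in the same unit cube.

Given an integrable field $G$ and $s\in[\frac12,1]$, we define
\begin{align}\label{UE}
U:=|P_s\ast G|,\qquad E:=P_s\ast|G|-|P_s\ast G|\geq0.
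\end{align}
The function $E$ records the mass lost in averaging, since
$\int E=\|G\|_{L^1}-\|P_s\ast G\|_{L^1}$. We treat divergence free fields
first. The equation enters only through the following lemma.

\begin{lemma}\label{slab}
For every $\varepsilon>0$ there is an integer $j=j(\varepsilon,d)\geq1$ with
the following property. If $G\in L^1(\R^d;\R^d)$ is divergence free,
$s\in[\frac12,1]$, and $R\in\cQ_j$ is contained in $Q\in\cQ_0$, then
\begin{align}\label{small}
\int_R|G|\leq\varepsilon\big(U(x)+2^jE(x)\big)\qquad\text{for all }x\in Q.
\end{align}
\end{lemma}

\begin{proof}
Fix $x\in Q$, put $w(y)=P_s(x-y)$, and choose a unit vector $e$ with
$e\cdot(P_s\ast G)(x)=U(x)$. Then
\begin{align}\label{direction}
\int w|G|=U(x)+E(x),\qquad \int w\,(|G|-e\cdot G)=E(x).
\end{align}
The cube $R$ lies in a slab $S=\{y:a\leq e\cdot y\leq a+h\}$ of width
$h=\sqrt d\,2^{-j}$. The function $\theta(y)=\min\{(e\cdot y-a)_+,h\}$
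satisfies $0\leq\theta\leq h$ and $\nabla\theta=e\chi_S$ almost everywhere.
Since $G\in L^1$, the identity $\int G\cdot\nabla u=0$ extends from test
functions to bounded Lipschitz functions $u$, by mollification and cutoff. We
take $u=\theta w$ and use \eqref{kernel} to get
\begin{align*}
\int_S w\,e\cdot G=-\int\theta\,G\cdot\nabla w
\leq(d+1)h\,\big(U(x)+E(x)\big).
\end{align*}
As $|G|-e\cdot G\geq0$, \eqref{direction} also gives
$\int_Sw\,(|G|-e\cdot G)\leq E(x)$. Adding the two inequalities, we obtain
\begin{align*}
c_0\int_R|G|\leq\int_Sw|G|
\leq\big(1+(d+1)\sqrt d\,\big)\,2^{-j}\big(U(x)+2^jE(x)\big),
\end{align*}
which implies \eqref{small} once $j$ is large enough.
\end{proof}

\begin{proposition}\label{amalgam}
Let $1<p<\infty$. Every divergence free $F\in L^1(\R^d;\R^d)$ satisfies
\eqref{sum}, with $C=C(d,p)$.
\end{proposition}

\begin{proof}
Define $\varepsilon$ by $\varepsilon^{p-1}=2^{-p}c_0$ and take $j$ from Lemma
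\ref{slab}. We first prove \eqref{twoscale}. The dilate
\begin{align}\label{dilate}
\widetilde F(x):=2^{-nd}F(2^{-n}x)
\end{align}
satisfies $[\widetilde F_i]_i=[F_{n+i}]_{n+i}$ and
$\|\widetilde F_i\|_{L^1}=\|F_{n+i}\|_{L^1}$ for all $i\in\Z$, so we may assume
that $n=0$.

Apply the lemma to the divergence free field $G=F_j$ with $s=1-2^{-j}$. Then
$P_s\ast G=F_0$, and so
\begin{align*}
U=|F_0|,\qquad \|E\|_{L^1}=\|F_j\|_{L^1}-\|F_0\|_{L^1}.
\end{align*}
Write $M=U+2^jE$. For $x\in Q\in\cQ_0$ we have
$c_0\int_Q|G|\leq (P_s\ast|G|)(x)\leq M(x)$. Together with \eqref{small}, this
gives
\begin{align*}
\sum_{R\in\cQ_j,\,R\subset Q}\Big(\int_R|G|\Big)^p
\leq\big(\varepsilon M(x)\big)^{p-1}\int_Q|G|
\leq\Big(\frac{M(x)}2\Big)^p.
\end{align*}
Since $x\in Q$ is arbitrary, we may replace $M(x)$ by the average $\int_QM$.
Summing over $Q$, we find
\begin{align*}
2[F_j]_j\leq[M]_0\leq[U]_0+2^j[E]_0\leq[F_0]_0+2^j\|E\|_{L^1},
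\end{align*}
which is \eqref{twoscale}.

Now set $\beta_n:=2^j\|F_n\|_{L^1}-[F_n]_n$. Because
$[F_n]_n\leq\|F_n\|_{L^1}\leq\|F\|_{L^1}$, we have
$0\leq\beta_n\leq2^j\|F\|_{L^1}$, and \eqref{twoscale} reads
\begin{align*}
[F_{n+j}]_{n+j}\leq\beta_{n+j}-\beta_n.
\end{align*}
When this is summed over $|n|\leq N$, at most $j$ terms with a plus sign
survive on the right. Letting $N\to\infty$ gives \eqref{sum} with $C=j2^j$.
\end{proof}

We turn to the Besov-Lorentz norm. Fix a Schwartz function $\psi$ such that
$\widehat\psi$ is supported in $B(0,1)$ and equals $1$ on $B(0,1/2)$. Put
$\varphi(x)=2^d\psi(2x)-\psi(x)$ and $\varphi_n(x)=2^{nd}\varphi(2^nx)$, and
note that $\widehat\varphi$ is supported in $\{1/2\leq|\xi|\leq2\}$. With
$q:=d/(d-\alpha)$, the norm in \eqref{goal} is
\begin{align}\label{besov}
\|g\|_{\dot B^{0,1}_{q,1}}:=\sum_{n\in\Z}\|g\ast\varphi_n\|_{L^{q,1}},
\qquad\text{where}\quad
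\|g\|_{L^{q,1}}:=q\int_0^\infty|\{|g|>\lambda\}|^{1/q}\,d\lambda.
\end{align}

\begin{lemma}\label{young}
Let $1<p<q$. There is a constant $C=C(d,\alpha,p,\psi)$ such that
\begin{align*}
\|I_\alpha F\ast\varphi_n\|_{L^{q,1}}\leq C[F_n]_n
\qquad\text{for all }F\in L^1(\R^d;\R^k)\text{ and }n\in\Z.
\end{align*}
\end{lemma}

\begin{proof}
With $\widetilde F$ as in \eqref{dilate}, we have
$(I_\alpha F\ast\varphi_n)(x)=2^{nd/q}(I_\alpha\widetilde F\ast\varphi)(2^nx)$.
This rescaling preserves the $L^{q,1}$ norm, so we may again assume that $n=0$.
Then $g:=I_\alpha F\ast\varphi$ equals $m\ast F_0$, where
\begin{align*}
\widehat m(\xi)=(2\pi|\xi|)^{-\alpha}\exp(2\pi|\xi|)\,\widehat\varphi(\xi)
\end{align*}
is smooth and compactly supported. Hence $m$ is a Schwartz function, and the
numbers $\kappa_\nu:=\sup_{\nu+[-1,1]^d}|m|$, $\nu\in\Z^d$, are summable.
Writing $Q_\nu=\nu+[0,1)^d$, we have
\begin{align*}
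\sup_{Q_\nu}|g|\leq\sum_{\nu'\in\Z^d}\kappa_{\nu-\nu'}\int_{Q_{\nu'}}|F_0|.
\end{align*}
By Young's inequality on $\Z^d$, the $\ell^p$ norm of the left side is at most
$A:=\|\kappa\|_{\ell^1}[F_0]_0$. Therefore $\|g\|_{L^p}\leq A$ and
$\|g\|_{L^\infty}\leq A$, and Chebyshev's inequality yields
\[
\|g\|_{L^{q,1}}\leq q\int_0^A(A/\lambda)^{p/q}\,d\lambda=\frac{q^2}{q-p}\,A.
\qedhere
\]
\end{proof}

Proposition \ref{amalgam} and Lemma \ref{young} prove \eqref{goal} for
divergence free fields. It remains to pass to a general first order operator,
whose symbol we denote by $L(\xi)=\sum_i\xi_iL_i$.

\begin{definition}[\cite{VS13}]\label{cocanceling}
The operator $L(D)$ is \emph{cocanceling} if no vector $v\neq0$ satisfies
$L(\xi)v=0$ for all $\xi\in\R^d$.
\end{definition}

For a first order operator this says that $\bigcap_i\ker L_i=\{0\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L(D)$ is cocanceling. For $r=1,\dots,l$ define
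$T_r\colon\R^k\to\R^d$ by $T_rv=((L_1v)_r,\dots,(L_dv)_r)$. The map
$v\mapsto(T_1v,\dots,T_lv)$ is injective, so $|v|\leq C\sum_r|T_rv|$ for all
$v\in\R^k$. If $F\in L^1$ and $L(D)F=0$, then $\Div(T_rF)=(L(D)F)_r=0$ for each
$r$. Fix $p\in(1,q)$. By Lemma \ref{young} and Proposition \ref{amalgam},
\begin{align*}
\|I_\alpha F\|_{\dot B^{0,1}_{q,1}}
\leq C\sum_{n\in\Z}[F_n]_n
\leq C\sum_{r=1}^l\sum_{n\in\Z}[(T_rF)_n]_n
\leq C\|F\|_{L^1}.
\end{align*}

If $L(D)$ is not cocanceling, choose $v\neq0$ in $\bigcap_i\ker L_i$ and a real
Schwartz function $\eta$ with $\widehat\eta=1$ on $B(0,2)$. The field
$F=v\eta$ is integrable and satisfies $L(D)F=0$. For every $n\leq0$ we have
$\eta\ast\varphi_n=\varphi_n$, and hence
\begin{align*}
(I_\alpha F\ast\varphi_n)(x)=2^{nd/q}(I_\alpha\varphi)(2^nx)\,v.
\end{align*}
These functions all have the same nonzero $L^{q,1}$ norm, so the left side of
\eqref{goal} is infinite.
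\end{proof}

\section{Extension to Invariant Subspaces}\label{general}

The argument above does not depend on the size of $j$ in Lemma \ref{slab}. We
may therefore obtain $j$ by compactness, in the spirit of \cite{ASW,St22}, and
in this way recover the estimate in the main theorem of \cite{St22}.

\begin{theorem}[Stolyarov]\label{stolyarov}
Let $\cW$ be a closed linear subspace of $\mathcal S'(\R^d;\R^k)$ which is
invariant under translations and dilations and contains no $v\delta_0$ with
$v\neq0$. For each $\alpha\in(0,d)$ there is a constant $C$ such that
\eqref{goal} holds for all $F\in\cW\cap L^1$.
\end{theorem}

The kernel of a homogeneous cocanceling operator of any order is such a space.

\begin{proof}
The space $\cW\cap L^1$ is closed in $L^1$ and translation invariant. It is
therefore preserved by convolution with $P_t$, which is an $L^1$-valued
integral of translates. It is also preserved by \eqref{dilate}. The proof of
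Proposition \ref{amalgam} thus applies unchanged to $F\in\cW\cap L^1$, and
Lemma \ref{young} gives the theorem, once we show that Lemma \ref{slab} holds
for $G\in\cW\cap L^1$ with some $j=j(\varepsilon,\cW)$.

Suppose that it does not. Then for some $\varepsilon>0$ and every $j\geq1$
there are $G^j\in\cW\cap L^1$, $s_j$, $R_j$, and $x_j$ which violate
\eqref{small}. After translating and multiplying by a constant, we may assume
that $Q=[0,1)^d$ and $\int_{R_j}|G^j|=1$. The associated functions \eqref{UE}
then satisfy $U(x_j)+2^jE(x_j)<1/\varepsilon$. Put
$\omega(y)=(1+|y|)^{-d-1}$. By \eqref{kernel}, $P_{s_j}(x_j-y)\geq c\,\omega(y)$
with $c=c(d)>0$. The identities \eqref{direction}, which hold for any
integrable field, therefore provide unit vectors $e_j\in\R^k$ with
\begin{align}\label{limit}
\int\omega|G^j|\leq\frac1{c\varepsilon},\qquad
\int\omega\,\big(|G^j|-e_j\cdot G^j\big)\leq\frac{2^{-j}}{c\varepsilon}.
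\end{align}
Along a subsequence, $e_j\to e$, the cubes $R_j$ converge to a point $z$, and
$\omega G^j$ converges weakly-star to a finite measure, which we write as
$\omega\mu$. Since $\phi/\omega\in C_0(\R^d)$ for every Schwartz function
$\phi$, we have $G^j\to\mu$ in $\mathcal S'$, and so $\mu\in\cW$.

If $\phi\in C_c(\R^d;[0,1])$ equals $1$ near $z$, the second inequality in
\eqref{limit} gives
\begin{align*}
e\cdot\int\phi\,d\mu=\lim_j\int\phi\,e_j\cdot G^j=\lim_j\int\phi\,|G^j|\geq1.
\end{align*}
Shrinking the support of $\phi$ to $z$, we see that $v:=\mu(\{z\})\neq0$.
Finally, by invariance the distributions
\begin{align*}
\phi\mapsto\int\phi\big(\lambda(y-z)\big)\,d\mu(y),\qquad\lambda\geq1,
\end{align*}
belong to $\cW$. For a Schwartz function $\phi$ the integrand is bounded by a
multiple of $\omega$, uniformly in $\lambda\geq1$. By dominated convergence
these distributions tend to $v\delta_0$ as $\lambda\to\infty$. Hence
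$v\delta_0\in\cW$, a contradiction.
\end{proof}

\end{document}
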